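\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pa{\partial}
\def\bu{\mathbf u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Confinement, dispersal, and breakdown for the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the long time behaviour of classical solutions of arbitrary size to the 3-D gravitational Euler-Poisson system with adiabatic index $\frac65<\gamma<2$. A global spherically symmetric star either stays in a fixed ball or disperses completely, and for $\gamma>\frac43$ the sign of the energy decides which. The alternative extends to irrotational flows without symmetry whose support remains uniformly star-shaped. In particular, every global irrotational flow on $\R^3$ with finite mass, energy, and moment of inertia disperses. We also prove, without symmetry assumptions, that an irrotational flow on $\R^3$ with mass $M$ and energy $E<0$ breaks down by the time $216M^{5/2}|E|^{-3/2}$. For $\gamma>\frac43$ the same holds for a star whose vacuum boundary, of any shape, is initially far from the bulk of the mass. The proofs rest on a nonlocal version of the Raychaudhuri inequality which survives in the presence of pressure.
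\end{abstract}

\tableofcontents

\section{Introduction}

A self-gravitating gas occupying a moving region $B(t)\subset\R^3$ is described by the Euler-Poisson system
\begin{subequations}\label{E:EP}
\begin{alignat}{2}
\pa_t\rho+\dv(\rho\bu)&=0 &&\quad\text{in } B(t);\\
\pa_t\bu+(\bu\cdot\nabla)\bu+\nabla h+\nabla\Phi&=0 &&\quad\text{in } B(t);\label{E:MOM}\\
\Phi&=-\rho*|\cdot|^{-1} &&\quad\text{in }\R^3;\\
h&=0 &&\quad\text{on }\pa B(t).
\end{alignat}
\end{subequations}
The unknowns are the density $\rho\ge0$, extended by zero outside $B(t)$, the velocity $\bu$, and the region $B(t)$, which is transported by $\bu$. We allow $B(t)=\R^3$. The pressure and the enthalpy are
\[
p=\rho^\gamma,\qquad h=\frac{\gamma}{\gamma-1}\rho^{\gamma-1},\qquad 1<\gamma\le2 .
\]
The mass $M=\int\rho\,dx$ and the energy $E=K+U-W$ are conserved, where
\[
K=\frac12\int\rho|\bu|^2dx,\qquad U=\frac1{\gamma-1}\int\rho^\gamma dx,\qquad W=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx' .
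\]

Two very different kinds of global solutions are familiar. The Lane-Emden stars, which are compactly supported when $\gamma>\frac65$, are held together by gravity for all time. At the other extreme, Had\v zi\'c and Jang~\cite{HaJa} constructed open sets of solutions without symmetry which expand linearly and whose density scatters to zero. They single out the qualitative description of the whole solution space as a central problem. By analogy with dispersive equations one might expect a general global solution to combine the two behaviours, with a bound core inside an escaping envelope. We show that this does not happen.

\begin{theorem}[Main result - informal statement]\label{T:INFORMAL}
Let $\frac65<\gamma<2$, and consider classical solutions of~\eqref{E:EP} with finite mass, energy, and moment of inertia.
\begin{enumerate}
\item A global spherically symmetric star either remains in a fixed ball or disperses completely. If $\gamma>\frac43$, it remains in a fixed ball if and only if $E<0$.
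\item Without symmetry, a global irrotational solution with uniformly star-shaped support either has bounded moment of inertia or disperses completely. If $B(t)=\R^3$, it always disperses.
\item An irrotational solution on $\R^3$ with $E<0$ breaks down by the time $216M^{5/2}|E|^{-3/2}$. For $\gamma>\frac43$ this is also true in the presence of a vacuum boundary of arbitrary shape, if that boundary is initially far enough away.
\end{enumerate}
\end{theorem}

The precise statements are in Section~\ref{SS:MAIN}. They contain no smallness assumption and no reference solution, and the $C^1$ norm of the solution may grow arbitrarily fast as $t\to\infty$.

\begin{remark}
In physical terms, a spherical star cannot eject its envelope and leave a bound remnant unless a singularity forms. For the same reason, a star cannot condense smoothly out of an irrotational cloud of infinite extent.
\end{remark}

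\begin{remark}
The argument does not identify the singularity. One expects a shock or a collapse, and a nonsymmetric free boundary may also touch itself. Nor do we decide whether small smooth perturbations of a stable Lane-Emden star remain smooth. Such solutions, if global and radial, belong to the confined class.
\end{remark}

The new idea is to measure the convergence of the flow around a particle at a large, fixed distance $\ell$. For dust one takes the divergence of~\eqref{E:MOM} and obtains a Riccati inequality for $\dv\bu$. This is the Newtonian form of the argument of Raychaudhuri~\cite{Ra}, which underlies the singularity theorem of Penrose~\cite{Pe}. Pressure destroys the inequality, since $\Delta h$ has no sign. We replace $\dv\bu$ by an average of line integrals of $\bu$ over segments of length about $\ell$. The enthalpy of the surrounding gas then enters with a favourable sign. What remains, once summed over all particles, is comparable to the conserved energy.

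Global expanding solutions go back to Goldreich and Weber~\cite{GoWe} for $\gamma=\frac43$, and their radial stability was proved in~\cite{HaJa1}. After~\cite{HaJa}, Parmeshwar~\cite{Pa} treated several bodies and Danchin and Ducomet~\cite{DaDu} the whole space. Chen and Lin~\cite{ChLi2} recently obtained radial expanding solutions with arbitrary mass and general pressure laws, for sufficiently large outward velocities. Collapsing stars are constructed in~\cite{GoWe,GuHaJa,ChLi1}; see~\cite{Ha} for a survey. In these works the solution is close to an explicit or approximate motion.

For general solutions the main tool has been the virial identity. It shows that the support grows if $E>0$ and $\gamma\ge\frac43$~\cite{MaPe,DLYY}, and, by Cheng, Cheng, and Lin~\cite{CCL}, in a potential well below the Lane-Emden stars if $\frac65<\gamma\le\frac43$; see also~\cite{CCCY}. Growth of the support does not exclude a bound core. The virial identity gives blow-up at negative energy for sufficiently singular Riesz kernels~\cite{ChJe}. For Newtonian gravity in three dimensions the kinetic term obstructs this argument, as noted in~\cite{CCL}.

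Breakdown for~\eqref{E:EP} was shown in~\cite{MaPe,Br} for solutions with compactly supported density whose velocity obeys the free fall equation in the vacuum, and in~\cite{LiWa} for radial data under a condition on a weighted radial velocity. For dust see~\cite{ChTa}. We are not aware of an earlier classification of large global solutions, or of a breakdown criterion for~\eqref{E:EP} based on the sign of the energy.

{\bf Plan of the paper.} Section~\ref{S:MOTIVATION} explains the mechanism, fixes the class of solutions, and states the results. In Section~\ref{S:PROOFS} we prove the Raychaudhuri-type inequality, turn it into a space-time estimate, and deduce the theorems. Appendix~\ref{S:APP} verifies the classical identities in our regularity class.

\section{Motivation and a precise statement of the main theorems}\label{S:MOTIVATION}

Inside a Lane-Emden star of radius $R$ the quantity $h+\Phi$ is constant and equal to $-M/R$. Integration against $\rho$ gives
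\begin{equation}\label{E:STATIC}
2W-\gamma U=\frac{M^2}{R}.
\end{equation}
We shall prove that an inequality of the type $2W-\gamma U-K\lesssim M^2/R$ persists, on average in time, for solutions far from equilibrium. Since
\[
2W-\gamma U-K=K+(2-\gamma)U-2E,
\]
a very extended gas of negative energy cannot remain regular for long.

For a steady state the virial identity reads $W=3(\gamma-1)U$, so that~\eqref{E:STATIC} becomes $(5\gamma-6)U=M^2/R$. This suggests that for $\gamma>\frac65$ a very extended gas contains no bound part at all, whatever its total energy. To separate such a part from the escaping matter we measure velocities relative to the uniform expansion $x/t$. The threshold then appears through the exponent
\begin{equation}\label{E:MU}
\mu=\frac{2(4-3\gamma)}{2-\gamma},
\end{equation}
which is smaller than $1$ exactly when $\gamma>\frac65$. Under the scaling symmetry of~\eqref{E:EP}, the product of energy and time scales like $t^\mu$.

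\subsection{Classical solutions and notation}

\begin{definition}\label{D:CLASSICAL}
A \emph{classical solution} on $[0,T)$ is a solution of~\eqref{E:EP} with the following properties.
\begin{enumerate}
\item Either $B(t)=\R^3$ for all $t$, or each $B(t)$ is a bounded open set.
\item The functions $\bu$ and $h$ are $C^1$ in $(t,x)$ up to the boundary, and $h,\nabla h,\nabla\bu$ are bounded for $t\in[0,T']$, for each $T'<T$.
\item The flow map, defined by $X_t=\bu(t,X)$, $X(0,y)=y$, is a homeomorphism of $\overline{B(0)}$ onto $\overline{B(t)}$ which takes $\pa B(0)$ onto $\pa B(t)$.
\item $0<M<\infty$ and $K(0)<\infty$.
\end{enumerate}
It is \emph{global} if $T=\infty$. It is a \emph{radial star} if it is spherically symmetric and $B(t)$ is a ball.
\end{definition}

This class contains the solutions with a physical vacuum boundary, for whose local theory see~\cite{CoSh,JaMa,LXZ,HaJa}, and the solutions on $\R^3$ of~\cite{Ma,BrKa}. We never use the physical vacuum condition itself. Irrotational data give irrotational solutions (Appendix~\ref{S:APP}).

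We write $dm=\rho(0,y)\,dy$, so that $X(t,\cdot)$ pushes $m$ forward to $\rho(t,x)\,dx$, and set
\[
I(t)=\frac12\int\rho|x|^2dx,\qquad R(t)=\sup_{x\in B(t)}|x|\in(0,\infty],\qquad \Omega(t)=\sup_{B(t)}|\curl\bu(t,\cdot)| .
\]
The function $R$ is either continuous or identically infinite, and $I\le\frac12MR^2$.

\begin{definition}
Let $0<\kappa\le1$. The set $B(t)$ is \emph{$\kappa$-round} if it is star-shaped with respect to every point $z$ with $|z|<\kappa R(t)$.
\end{definition}

Balls centred at the origin and $\R^3$ are $1$-round. A convex set $B(t)$ is $\kappa$-round if it contains the ball $\{|z|<\kappa R(t)\}$.

\subsection{The energy in an expanding frame}

Throughout, $H$ denotes either the constant $0$ or a function $H=1/s$, where $s=t-t_*>0$ for some fixed $t_*\in\R$. In the second case we assume $I(0)<\infty$. Let
\[
K_H=\frac12\int\rho|\bu-Hx|^2dx,\qquad E_H=K_H+U-W .
\]
For $H=1/t$ we write $\tilde K$ and $\tilde E$. We shall repeatedly use the relation
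\begin{equation}\label{E:ALG}
-\int(h+\Phi)(t,X)\,dm-K_H=2W-\gamma U-K_H=K_H+(2-\gamma)U-2E_H .
\end{equation}
The next lemma contains the virial identity and a form of the well-known pseudo-conformal identity, cf.~\cite{Se,IlRe}. It is proved in Appendix~\ref{S:APP}.

\begin{lemma}\label{L:ID}
The energy of a classical solution is constant. If $I(0)<\infty$ and $H=1/s$, then
\begin{gather}
I''=K+(3\gamma-4)U+E,\qquad (I')^2\le4IK,\label{E:VIRIAL}\\
(sE_H)'=(4-3\gamma)U-K_H,\label{E:PC}\\
(I/s)'=E-E_H.\label{E:IS}
\end{gather}
\end{lemma}

For $\gamma>\frac65$ the Hardy-Littlewood-Sobolev inequality and interpolation between $L^1$ and $L^\gamma$ give
\begin{equation}\label{E:HLS}
W\lesssim\|\rho\|_{L^{6/5}}^2\le C(M,\gamma)\,U^{n},\qquad n=\frac1{3(\gamma-1)} .
\end{equation}
Half of the mass lies in the ball of radius $2\sqrt{I/M}$. By H\"older's inequality and the definition of $W$,
\begin{equation}\label{E:LOWER}
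U\ge c(M,\gamma)\,I^{-3(\gamma-1)/2},\qquad W\ge c(M)\,I^{-1/2}.
\end{equation}

\subsection{Main results}\label{SS:MAIN}

\begin{theorem}[Confinement or dispersal]\label{T:MAIN}
Let $\frac65<\gamma<2$. Consider a global classical solution with $I(0)<\infty$. Assume that $B(t)$ is $\kappa$-round for some $\kappa>0$ and all $t$, and that $\Omega(t)=O(1/t)$ as $t\to\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Confinement.} We have $\sup_tI(t)<\infty$, and there are $\ell,T_0<\infty$ such that $R(t)<\ell$ at some time in every interval of length $T_0$. For a radial star, $\sup_tR(t)<\infty$.
\item[(b)] \emph{Complete dispersal.} As $t\to\infty$,
\begin{alignat}{2}
\tilde K+U\lesssim t^{-3(\gamma-1)},\qquad W&\lesssim t^{-1}&&\qquad\text{if }\gamma<\tfrac43,\label{E:RATE1}\\
\frac1t\int_1^t(\tilde K+U+W)\,dt'&\lesssim t^{-2/3}&&\qquad\text{if }\gamma\ge\tfrac43.\label{E:RATE2}
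\end{alignat}
Moreover, $X(t,\cdot)/t$ converges in $L^2(dm)$ and $m$-almost everywhere to a field $V$ with $\frac12\int|V|^2dm=E$. The measures $t^3\rho(t,tx)\,dx$ converge weakly to the image of $m$ under $V$, which has a density in $L^\gamma$ if $\gamma<\frac43$.
\end{enumerate}
If $E<0$, then (a) holds. If $B(t)=\R^3$, or $\gamma>\frac43$ and $E\ge0$, or $\gamma=\frac43$ and $E>0$, then (b) holds.
\end{theorem}

\begin{remark}[The hypotheses]
The assumptions on $B(t)$ and $\Omega$ hold automatically for radial stars and for irrotational data on $\R^3$. For a nonsymmetric bounded support, roundness is an assumption on the solution. It is modelled on the nearly ellipsoidal solutions of~\cite{HaJa}, for which $\nabla\bu=O(1/t)$. Theorem~\ref{T:SHAPE} states what we can prove without it.
\end{remark}

\begin{remark}[The exponents]
In case (b) we have $I\lesssim t^2$, so by~\eqref{E:LOWER} the rates for $U$ and $W$ in~\eqref{E:RATE1} are exact for every solution. The rate~\eqref{E:RATE2} is attained for $\gamma=\frac43$ by the Goldreich-Weber stars of zero energy and radius $ct^{2/3}$. At $\gamma=\frac65$ there is a steady state filling $\R^3$, the Plummer sphere
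\[
\rho_P=\Big(\frac9{2\pi}\Big)^{5/4}(1+|x|^2)^{-5/2},\qquad \bu=0,\qquad h+\Phi=0 .
\]
Its mass and energy are finite, and its moment of inertia diverges only logarithmically.
\end{remark}

The second theorem is quantitative and local in time.

\begin{theorem}[Universal lifespan bound]\label{T:LIFE}
Let $1<\gamma\le2$. Consider a classical solution on $[0,T)$ with $(1-\frac\gamma2)U(t)-E\ge\beta>0$ for all $t$; if $E<0$ one may take $\beta=|E|$. Put
\begin{equation}\label{E:LTAU}
L=\frac{18M^2}{\kappa\beta},\qquad \tau=L\sqrt{M/\beta}.
\end{equation}
Let $J\subset[0,T)$ be a closed interval of length $12\tau$ on which $B(t)$ is $\kappa$-round and $\Omega\le1/(3\tau)$. Then $R(t)<L$ for some $t\in J$. In particular, an irrotational solution on $\R^3$ satisfies
\[
T\le216\,M^{5/2}\beta^{-3/2}.
\]
\end{theorem}

\begin{corollary}[Radial stars]\label{C:RADIAL}
Let $1<\gamma\le2$ and consider a radial star on $[0,T)$ with $E<0$.
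\begin{enumerate}
\item If $T=\infty$, then $R(t)\le36M^2/|E|$ for all $t\ge216M^{5/2}|E|^{-3/2}$.
\item If $R(0)\ge90M^2/|E|$ and $R'(0)\ge0$, then $T\le216M^{5/2}|E|^{-3/2}$.
\item If $R'(0)\ge\sqrt{2M/R(0)}$, then $T<\infty$.
\end{enumerate}
\end{corollary}

The length $M^2/|E|$ is the correct one: a Lane-Emden star with $\gamma>\frac43$ has radius $\frac{3\gamma-4}{5\gamma-6}M^2/|E|$. By part 2, if such a star is surrounded by a sufficiently tenuous atmosphere at rest, reaching out to the radius $91M^2/|E|$, then the solution breaks down. The bound on the time is uniform as the density of the atmosphere tends to zero.

Jang~\cite{Ja} proved that the Plummer sphere is nonlinearly unstable. The next corollary shows that it is unstable by finite time breakdown, in analogy with the theorem of Payne and Sattinger~\cite{PaSa} for semilinear waves. We mark the energies of $\rho_P$ with the index $P$.

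\begin{corollary}[The energy-critical case]\label{C:PLUMMER}
Let $\gamma=\frac65$. An irrotational classical solution on $[0,T)\times\R^3$ with $E<E_P$ and $U(0)>U_P$ satisfies $T\le216M^{5/2}(E_P-E)^{-3/2}$. This applies to the data $(\lambda\rho_P,0)$ for every $\lambda>1$.
\end{corollary}

Finally we drop every assumption on the shape of $B(t)$.

\begin{theorem}[Supports of arbitrary shape]\label{T:SHAPE}
Let $\frac43<\gamma<2$, and consider classical solutions with bounded support.
\begin{enumerate}
\item For all $M>0$, $E<0$, and $\Lambda>0$ there is an $R_*$ with the following property. If a solution on $[0,T)$ has mass $M$ and energy $E$, and
\[
\bu(0)=\nabla\phi_0,\qquad \operatorname{Lip}\phi_0\le\Lambda,\qquad I(0)\le\Lambda,\qquad \{|x|<R_*\}\subset B(0),
\]
then $T\le216M^{5/2}|E|^{-3/2}$.
\item Suppose that a global irrotational solution satisfies $\inf_tU(t)>0$. Then there are $\ell,T_0,m_0>0$ such that, for all large $t$, particles of total mass at least $m_0$ come within distance $\ell$ of the vacuum during $[t,t+T_0]$.
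\end{enumerate}
\end{theorem}

\section{Space-time estimates and proof of the main theorems}\label{S:PROOFS}

\subsection{A nonlocal Raychaudhuri inequality}

Fix $\ell>0$, $\kappa\in(0,1]$, a compact time interval $J$, and a particle $X(t)=X(t,y)$ with $y\in B(0)$. Let $P$ be one of the two vector fields
\[
P\equiv0\qquad\text{or}\qquad P(x)=P_\ell(x):=\frac{\ell x}{\sqrt{\ell^2+|x|^2}} .
\]
In both cases $|P|\le\ell$, and $DP$ is symmetric with $0\le DP\le\mathrm{Id}$. We attach to the particle the segments
\[
Y(t,\sigma,z)=X(t)+\sigma\big(z-P(X(t))\big),\qquad 0\le\sigma\le1,\quad |z|<\tfrac12\kappa\ell .
\]
The choice $P=P_\ell$ tilts the segments towards the origin, which will keep them inside the gas. They satisfy
\begin{equation}\label{E:Y}
|Y_\sigma|\le\tfrac32\ell,\qquad Y_t=(\mathrm{Id}-\sigma DP)X_t,\qquad |Y_t|\le|X_t| .
\end{equation}
Let $\langle\cdot\rangle$ denote the integral over $\sigma\in[0,1]$ of the average over the ball $|z|<\frac12\kappa\ell$. With the weights
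\[
N(\sigma)=1-\sigma^{3/2},\qquad \nu(\sigma)=-N'(\sigma)=\tfrac32\sigma^{1/2}
\]
and the relative velocity $v=\bu(t,Y)-Y_t$, we define
\[
a(t)=-\big\langle N\,\bu(t,Y)\cdot Y_\sigma\big\rangle,\qquad \mathcal D(t)=\big\langle\nu|v|^2\big\rangle,\qquad
G=\int_0^1N\,(\mathrm{Id}-\sigma DP)P\,d\sigma .
\]
Note that $|G|\le\ell\int_0^1N\,d\sigma=\frac35\ell$. For $P\equiv0$ and small $\ell$, the quantity $a$ is to leading order a positive multiple of $-\ell^2\dv\bu(t,X)$.

\begin{lemma}\label{L:RAY}
Assume that $Y(t,\sigma,z)\in B(t)$ for all $t\in J$ and all $\sigma,z$ as above. Then on $J$
\begin{align}
a'&\ge\frac14\mathcal D-(h+\Phi)(t,X)-\frac{9M}{\kappa\ell}-3\ell^2\Omega^2,\label{E:RAY}\\
|a-X_t\cdot G(X)|&\le\ell\sqrt{3\mathcal D}.\label{E:ABOUND}
\end{align}
\end{lemma}

\begin{proof}
Since $\int_0^1N^2/\nu\,d\sigma\le\frac43$, the Cauchy-Schwarz inequality and~\eqref{E:Y} give
\begin{equation}\label{E:CS}
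\big\langle N|v||Y_\sigma|\big\rangle\le\ell\sqrt{3\mathcal D}.
\end{equation}
The vector $Y_t$ does not depend on $z$, and $z$ has mean zero. Hence $-\langle NY_t\cdot Y_\sigma\rangle=X_t\cdot G(X)$, and~\eqref{E:ABOUND} follows.

Now evaluate $\bu,h,\Phi$ at $(t,Y)$. By the chain rule and~\eqref{E:MOM},
\begin{align*}
\pa_t(\bu\cdot Y_\sigma)-\pa_\sigma(\bu\cdot Y_t)
&=-\big((v\cdot\nabla)\bu\big)\cdot Y_\sigma-\pa_\sigma(h+\Phi)-\big((Y_\sigma\cdot\nabla)\bu\big)\cdot(\bu-v)\\
&=-\pa_\sigma\big(\tfrac12|\bu|^2+h+\Phi\big)+\curl\bu\cdot(Y_\sigma\times v).
\end{align*}
As $\bu\cdot Y_t-\frac12|\bu|^2=\frac12|Y_t|^2-\frac12|v|^2$, this says
\[
\pa_t(\bu\cdot Y_\sigma)=\pa_\sigma F+\curl\bu\cdot(Y_\sigma\times v),\qquad F=\tfrac12|Y_t|^2-\tfrac12|v|^2-h-\Phi .
\]
Multiply by $-N$ and integrate by parts in $\sigma$. We have $N(0)=1$, $N(1)=0$, and $\int_0^1\nu\,d\sigma=1$, while $Y=X$ and $v=0$ at $\sigma=0$. Therefore
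\begin{align*}
a'={}&\tfrac12\mathcal D-(h+\Phi)(t,X)+\Big\langle\nu\Big(\tfrac12|X_t|^2-\tfrac12|Y_t|^2+h(t,Y)\Big)\Big\rangle\\
&+\big\langle\nu\,\Phi(t,Y)\big\rangle-\big\langle N\curl\bu\cdot(Y_\sigma\times v)\big\rangle .
\end{align*}
The bracket on the first line is nonnegative, by~\eqref{E:Y} and because $h\ge0$.

The mean of $|\cdot-x'|^{-1}$ over any ball of radius $r$ is at most $3/(2r)$. For fixed $\sigma$ the point $Y$ is uniformly distributed over a ball of radius $\frac12\sigma\kappa\ell$. Thus, whatever the distribution of mass,
\[
\big\langle\nu\,\Phi(t,Y)\big\rangle\ge-\frac{3M}{\kappa\ell}\int_0^1\frac{\nu}{\sigma}\,d\sigma=-\frac{9M}{\kappa\ell}.
\]
By~\eqref{E:CS}, the vorticity term is bounded in absolute value by $\Omega\ell\sqrt{3\mathcal D}\le\frac14\mathcal D+3\ell^2\Omega^2$. This proves~\eqref{E:RAY}.
\end{proof}

Together, \eqref{E:RAY} and~\eqref{E:ABOUND} form a Riccati inequality for $a$. We eliminate $a$ with a test function, as one does in passing from the absence of conjugate points to the positivity of the index form.

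\begin{lemma}\label{L:INDEX}
Under the assumption of Lemma~\ref{L:RAY}, let $\zeta\in C^1(J)$ vanish at both ends of $J$. If $P\equiv0$ and $\kappa=1$, then
\begin{equation}\label{E:INDEX0}
-\int_J\zeta^2(h+\Phi)(t,X)\,dt\le\int_J\Big[12\ell^2\zeta'^2+\Big(\frac{9M}{\ell}+3\ell^2\Omega^2\Big)\zeta^2\Big]dt .
\end{equation}
If $P=P_\ell$ and $k=\frac12|X_t-HX|^2$, then with a universal constant $C$
\begin{equation}\label{E:INDEX1}
-\int_J\zeta^2\big((h+\Phi)(t,X)+k\big)\,dt\le\int_J\Big[13\ell^2\zeta'^2+\Big(\frac{9M}{\kappa\ell}+3\ell^2\Omega^2+C\ell^2H^2\Big)\zeta^2\Big]dt .
\end{equation}
\end{lemma}

\begin{proof}
If $P\equiv0$, then $G\equiv0$. Multiply~\eqref{E:RAY} by $\zeta^2$ and use $\int\zeta^2a'=-2\int\zeta\zeta'a$, the bound~\eqref{E:ABOUND}, and
\begin{equation}\label{E:YOUNG}
2|\zeta\zeta'|\,\ell\sqrt{3\mathcal D}\le\tfrac14\zeta^2\mathcal D+12\ell^2\zeta'^2 .
\end{equation}
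This gives~\eqref{E:INDEX0}.

Let $P=P_\ell$. The function $f(x)=x\cdot G(x)$ equals $\ell^2f_1(|x|/\ell)$, where
\[
f_1(r)=\frac35\,\frac{r^2}{(1+r^2)^{1/2}}-\frac3{14}\,\frac{r^2}{(1+r^2)^2}.
\]
Both $f_1'$ and $rf_1'-f_1$ are bounded, so $|\nabla f|\lesssim\ell$ and $|x\cdot\nabla f-f|\lesssim\ell^2$. Since $H'=-H^2$,
\[
\big(Hf(X)\big)'=H(X_t-HX)\cdot\nabla f+H^2(X\cdot\nabla f-f)\le\tfrac14k+C\ell^2H^2 .
\]
Put $\tilde a=a-Hf(X)=(a-X_t\cdot G)+(X_t-HX)\cdot G$. Then
\[
a'\le\tilde a'+\tfrac14k+C\ell^2H^2,\qquad |\tilde a|\le\ell\sqrt{3\mathcal D}+\tfrac35\ell\sqrt{2k}.
\]
By~\eqref{E:YOUNG} and the inequality $2|\zeta\zeta'|\cdot\frac35\ell\sqrt{2k}\le\frac34\zeta^2k+\ell^2\zeta'^2$ we obtain
\[
\int_J\zeta^2a'\,dt\le\int_J\Big[\zeta^2\big(\tfrac14\mathcal D+k+C\ell^2H^2\big)+13\ell^2\zeta'^2\Big]dt .
\]
Comparison with~\eqref{E:RAY} gives~\eqref{E:INDEX1}.
\end{proof}

\subsection{The space-time estimate}

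\begin{proposition}\label{P:KEY}
Assume that $B(t)$ is $\kappa$-round and $R(t)\ge\ell$ for all $t\in J=[t_0,t_1]$. Let $H=0$, or $H=1/(t-t_*)$ with $t_*<t_0$. Then for every $\zeta\in C^1(J)$ vanishing at both ends,
\begin{multline}\label{E:WEIGHTED}
\int_J\zeta^2\big(K_H+(2-\gamma)U-2E_H\big)\,dt\\
\le M\int_J\Big[13\ell^2\zeta'^2+\Big(\frac{9M}{\kappa\ell}+3\ell^2\Omega^2+C\ell^2H^2\Big)\zeta^2\Big]dt .
\end{multline}
Moreover, with a universal constant $C$,
\begin{equation}\label{E:KEY}
\int_J\big(K_H+(2-\gamma)U-2E_H\big)\,dt\le\frac C\kappa\Big(M^{5/3}|J|^{1/3}+\frac{M^2|J|}{\ell}\Big)+3M\ell^2\int_J\Omega^2dt .
\end{equation}
\end{proposition}

\begin{proof}
Take $P=P_\ell$ and write $P(X)=\lambda X$, with $\lambda=\ell/\sqrt{\ell^2+|X|^2}\in(0,1]$. Then
\[
Y=(1-\sigma\lambda)X+\sigma\lambda\,\frac z\lambda,\qquad \frac{|z|}\lambda<\frac\kappa2\sqrt{\ell^2+|X|^2}<\kappa R(t).
\]
By roundness $Y\in B(t)$. Hence~\eqref{E:INDEX1} holds for every particle. Integrating it against $dm$ and using~\eqref{E:ALG}, we obtain~\eqref{E:WEIGHTED}.

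To remove the cut-off we use shorter segments near the ends of $J$. Choose $\eta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\eta(\cdot-j)^2=1$, and let
\[
\zeta_j(t)=\eta\Big(\log\frac{t-t_0}{t_1-t}-j\Big),\qquad \delta_j=|J|e^{-|j|},\qquad \ell_j=\min\{\ell,M^{1/3}\delta_j^{2/3}\}.
\]
On the support of $\zeta_j$, the distance $\delta(t)=\min\{t-t_0,t_1-t\}$ is comparable to $\delta_j$. There we have $|\zeta_j'|+H\lesssim1/\delta_j$ and
\[
\frac{M\ell_j^2}{\delta_j^2}+\frac{M^2}{\ell_j}\lesssim M^{5/3}\delta(t)^{-2/3}+\frac{M^2}\ell .
\]
Apply~\eqref{E:WEIGHTED} with $\zeta_j$ and $\ell_j\le\ell$, and sum over $j$. We have $\sum\zeta_j^2=1$ on $(t_0,t_1)$, each time lies in at most two supports, and $\int_J\delta^{-2/3}dt\lesssim|J|^{1/3}$. This yields~\eqref{E:KEY}.
\end{proof}

For irrotational flows the right-hand side of~\eqref{E:KEY} involves no norm of the solution other than its mass.

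\subsection{Proof of the lifespan bound and its corollaries}

\begin{proof}[Proof of Theorem~\ref{T:LIFE}]
Suppose that $R\ge L$ on $J=[t_0,t_0+12\tau]$. Use~\eqref{E:WEIGHTED} with $H=0$, $\ell=L$, and $\zeta=\sin\big(\pi(t-t_0)/(12\tau)\big)$. The integrand on the left is at least $2\beta\zeta^2$. By~\eqref{E:LTAU}, $ML^2/\tau^2=\beta$ and $9M^2/(\kappa L)=\beta/2$. Hence
\[
2\beta\le\Big(\frac{13\pi^2}{144}+\frac12+\frac13\Big)\beta<\frac74\beta,
\]
a contradiction. For an irrotational solution on $\R^3$ we have $\kappa=1$, $\Omega=0$, and $R=\infty$. No such interval $J$ can then exist, so $T\le12\tau=216M^{5/2}\beta^{-3/2}$.
\end{proof}

For a radial star $\pa_rh\le0$ at the surface, because $h\ge0$ inside and $h=0$ there. Thus~\eqref{E:MOM} gives
\begin{equation}\label{E:KEPLER}
R''\ge-M/R^2 .
\end{equation}
Consequently, if $R\ge\ell$ on a compact interval $J$ and $R=\ell$ at both ends, then
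\begin{equation}\label{E:ARC}
\max_JR\le\ell+\frac{M|J|^2}{8\ell^2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:RADIAL}]
Take $\kappa=1$ and $\beta=|E|$, and note that $M(12\tau)^2/L^2=8L$.

1. Let $t\ge12\tau$ and $R(t)>L$. By Theorem~\ref{T:LIFE}, the component of $\{R\ge L\}$ containing $t$ has length less than $12\tau$. It does not contain $0$, so $R=L$ at both its ends. By~\eqref{E:ARC}, $R(t)\le2L$.

2. Suppose $T>12\tau$. As long as $R\ge L$, \eqref{E:KEPLER} gives $R(t)\ge5L-Mt^2/(2L^2)$, which exceeds $L$ for $t<12\tau$. So $R\ge L$ on $[0,12\tau]$, contrary to Theorem~\ref{T:LIFE}.

3. By~\eqref{E:KEPLER}, $\frac12R'^2-M/R$ is nondecreasing while $R'>0$. Thus $R'\ge\sqrt{2M/R}$ on $[0,T)$. If $T=\infty$, then $R\to\infty$, contrary to part 1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:PLUMMER}]
By Lieb's theorem~\cite{Li}, the function $(1+|x|^2)^{-5/2}$ maximises $W/\|\rho\|^2_{L^{6/5}}$. Thus $W\le W_P(U/U_P)^{5/3}$. From $h+\Phi=0$ we get $W_P=\frac35U_P$ and $E_P=\frac25U_P$.

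If $U(t)=U_P$ at some time, then $E\ge U_P-W_P=E_P$, which is excluded. Hence $U>U_P$ throughout, and $(1-\frac\gamma2)U-E\ge E_P-E$. Theorem~\ref{T:LIFE} applies with $\beta=E_P-E$. For the data $(\lambda\rho_P,0)$ with $\lambda>1$ we have $U(0)>U_P$ and $E=(\lambda^{6/5}-\frac35\lambda^2)U_P<E_P$.
\end{proof}

\subsection{Proof of the main theorem}

We now prove Theorem~\ref{T:MAIN}. For $\ell>0$ fix $t_\ell$ such that $\ell^3\Omega(t)^2\le M$ for $t\ge t_\ell$. An \emph{$\ell$-excursion} is a connected component of $\{t\ge t_\ell:R(t)\ge\ell\}$. Its left endpoint $t_0$ is either $t_\ell$ or a time at which $R=\ell$. Therefore
\begin{equation}\label{E:START}
I(t_0)\le I_\ell:=\max\{I(t_\ell),\tfrac12M\ell^2\}.
\end{equation}
On every compact subinterval $J$ of an $\ell$-excursion, \eqref{E:KEY} gives
\begin{equation}\label{E:EXC}
\int_J\big(K_H+(2-\gamma)U-2E_H\big)\,dt\le C_1\big(|J|^{1/3}+|J|/\ell\big),
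\end{equation}
where $C_1$ depends only on $M$ and $\kappa$.

\medskip\noindent
{\bf Step 1: bounded excursions imply confinement.}
Suppose that for some $\ell$ the lengths of the $\ell$-excursions are bounded. Then $R<\ell$ somewhere in every sufficiently long interval. By~\eqref{E:EXC} with $H=0$, the integrals of $K$ over the excursions are uniformly bounded. By~\eqref{E:VIRIAL} we have $|(\sqrt I)'|\le\sqrt K$, so~\eqref{E:START} shows that $I$ is uniformly bounded on the excursions. At all other times $t\ge t_\ell$ we have $I\le\frac12M\ell^2$. For a radial star, \eqref{E:ARC} bounds $R$ on every excursion which does not start at $t_\ell$. Thus (a) holds.

In Steps 2 to 5 we assume that, for every $\ell$, the $\ell$-excursions contain arbitrarily long intervals, and we prove (b).

\medskip\noindent
{\bf Step 2: decay for $\gamma\ge\frac43$.}
Divide~\eqref{E:EXC}, with $H=0$, by $|J|$. Letting $|J|\to\infty$ and then $\ell\to\infty$, we find
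\begin{equation}\label{E:INFU}
(2-\gamma)\inf_tU\le2E .
\end{equation}
In particular $E\ge0$. By~\eqref{E:VIRIAL}, $I''\ge K\ge(I')^2/(4I)$, which means that $I^{3/4}$ is convex.

The function $I$ is unbounded. Otherwise $I''\ge E$ would force $E=0$, and~\eqref{E:INFU} would contradict~\eqref{E:LOWER}. By convexity $I^{3/4}\gtrsim t$, and hence $R(t)\ge ct^{2/3}$, for large $t$.

For large $T$ apply~\eqref{E:KEY} on $[T,2T]$ with $H=1/t$ and $\ell=cT^{2/3}$. Since $\Omega=O(1/t)$, the right-hand side is $O(T^{1/3})$. By~\eqref{E:PC} the function $t\tilde E$ is nonincreasing, so
\begin{equation}\label{E:EUP}
\tilde E(t)\le\tilde E(1)/t,\qquad t\ge1 .
\end{equation}
Therefore $\int_T^{2T}(\tilde K+U)\,dt\lesssim T^{1/3}$. Summation over dyadic intervals gives $\int_1^t(\tilde K+U)\,dt'\lesssim t^{1/3}$. Now~\eqref{E:PC} yields $|\tilde E|\lesssim t^{-2/3}$. As $W=\tilde K+U-\tilde E$, we obtain~\eqref{E:RATE2}.

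\medskip\noindent
{\bf Step 3: a time of small energy for $\gamma<\frac43$.}
In this range the exponent $n$ in~\eqref{E:HLS} exceeds $1$. So there is $U_*=U_*(M,\gamma)>0$ such that $W\le\frac12U$ whenever $U\le U_*$. We claim that, for a suitable $t_*$, there is a time at which
\begin{equation}\label{E:SMALL}
K_H+U<\tfrac12U_*,\qquad H=1/(t-t_*).
\end{equation}

Recall from~\eqref{E:MU} that $0<\mu<1$. Fix $q$ with $\max\{\mu,\frac13\}<q<1$, and fix $\ell$ so large that
\begin{equation}\label{E:ELL}
\frac{C_1}{(1-\mu)(2-\gamma)\ell}<\frac{U_*}4 .
\end{equation}
Given $T>2$, choose an $\ell$-excursion of length at least $T$, with left endpoint $t_0$. Take $t_*=t_0-1$, and use $s=t-t_*$ as the time variable. The excursion then contains the interval $1\le s\le T$.

By~\eqref{E:IS} and~\eqref{E:START}, $\int_1^2E_H\,ds\le E+I_\ell$. So there is $s_1\in[1,2]$ with
\[
s_1E_H(s_1)\le C_2:=2(|E|+I_\ell).
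\]
Define $\Theta(s)=\int_{s_1}^s\big(K_H+(2-\gamma)U\big)\,ds'$. By~\eqref{E:PC},
\[
sE_H(s)\le C_2+(4-3\gamma)\int_{s_1}^sU\,ds'\le C_2+\tfrac12\mu\,\Theta(s).
\]
Insert this in~\eqref{E:EXC} on the interval $[s_1,s]$. For $s_1\le s\le T$ we get
\begin{align*}
\Theta(s)&\le\mu\int_{s_1}^s\frac{\Theta(s')}{s'}\,ds'+2C_2\log s+C_1s^{1/3}+\frac{C_1s}\ell\\
&\le\mu\int_{s_1}^s\frac{\Theta(s')}{s'}\,ds'+C_3s^q+\frac{C_1s}{\ell},
\end{align*}
where $C_3$ depends neither on $T$ nor on the excursion. The function
\[
\bar\Theta(s)=\frac{q\,C_3}{q-\mu}\,s^q+\frac{C_1s}{(1-\mu)\ell}
\]
satisfies $\bar\Theta(s)=\mu\int_0^s\bar\Theta(s')\,ds'/s'+C_3s^q+C_1s/\ell$. By Gr\"onwall's lemma $\Theta\le\bar\Theta$ on $[s_1,T]$. Since $2-\gamma<1$,
\[
\min_{[s_1,T]}(K_H+U)\le\frac{\bar\Theta(T)}{(2-\gamma)(T-2)} .
\]
By~\eqref{E:ELL} and $q<1$, the right-hand side is less than $\frac12U_*$ for large $T$. This proves~\eqref{E:SMALL}.

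\medskip\noindent
{\bf Step 4: decay for $\gamma<\frac43$.}
Keep the same $t_*$. Identity~\eqref{E:PC} can be written in the two forms
\begin{align}
-sE_H'&=2K_H+3(\gamma-1)U-W\label{E:PC2}\\
&=3(\gamma-1)E_H+(5-3\gamma)K_H-(4-3\gamma)W.\label{E:PC3}
\end{align}
As long as $U\le U_*$, we have $K_H+\frac12U\le E_H\le K_H+U$. Since $3(\gamma-1)>\frac35$, \eqref{E:PC2} then gives $-sE_H'\ge\frac1{10}E_H$. Starting from the time in~\eqref{E:SMALL}, we thus have $U\le2E_H<U_*$, and by continuity this persists for all later times.

It follows that $E_H\lesssim s^{-1/10}$, and by~\eqref{E:HLS}, $W\lesssim s^{-(n-1)/10}E_H$. Now~\eqref{E:PC3} gives
\[
sE_H'\le-\big(3(\gamma-1)-Cs^{-(n-1)/10}\big)E_H .
\]
Therefore $K_H+U\lesssim s^{-3(\gamma-1)}$, and $W\lesssim s^{-1}$ by~\eqref{E:HLS}. By~\eqref{E:IS}, $I\lesssim s^2$. Hence
\[
\tilde K^{1/2}\le K_H^{1/2}+|H-1/t|\,I^{1/2}\le K_H^{1/2}+O(1/t),
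\]
and~\eqref{E:RATE1} follows.

\medskip\noindent
{\bf Step 5: asymptotic velocities.}
The norm of $\pa_t(X/t)$ in $L^2(dm)$ is $(2\tilde K)^{1/2}/t$. It is integrable over $[1,\infty)$, by~\eqref{E:RATE1} or by~\eqref{E:RATE2} and the Cauchy-Schwarz inequality on dyadic intervals. So $X/t$ converges to a limit $V$, in $L^2(dm)$ and almost everywhere. In particular $I/t^2\to\frac12\int|V|^2dm$. The time average of $\tilde E$ tends to zero, so~\eqref{E:IS} gives $I/t^2\to E$.

The measure $t^3\rho(t,tx)\,dx$ is the image of $m$ under $X/t$, which proves the weak convergence. If $\gamma<\frac43$, these densities are bounded in $L^\gamma$ by~\eqref{E:RATE1}, so the limit has a density in $L^\gamma$. This completes the proof of (b).

\medskip\noindent
{\bf Conclusion.}
In case (a), $U$ is bounded below by~\eqref{E:LOWER}, so (a) and (b) exclude each other. Case (b) implies $E\ge0$. Case (a) implies that $R$ is finite. If $\gamma\ge\frac43$ and (a) holds, then $I''\ge E+(3\gamma-4)\inf U$ with $\inf U>0$. Boundedness of $I$ then forces $E<0$ if $\gamma>\frac43$, and $E\le0$ if $\gamma=\frac43$. The theorem is proved.\qed

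\subsection{Supports of arbitrary shape}

Without roundness we lose control of the particles near the vacuum. The next lemma, which replaces~\eqref{E:KEPLER}, shows that in a potential flow the vacuum cannot penetrate the gas quickly.

\begin{lemma}\label{L:INTRUSION}
Given $M,\Lambda,r,T_0>0$, there is $R_*>r$ with the following property. Suppose that a classical solution of mass $M$ and bounded support exists on $[0,T_0]$, that $\bu(0)=\nabla\phi_0$ with $\operatorname{Lip}\phi_0\le\Lambda$, and that $\{|x|<R_*\}\subset B(0)$. Then $\{|x|\le r\}\subset B(t)$ for all $t\le T_0$.
\end{lemma}

\begin{proof}
By Appendix~\ref{S:APP}, the function $\phi$ defined by
\begin{equation}\label{E:PHI}
\phi(t,X(t,y))=\phi_0(y)+\int_0^t\Big(\tfrac12|X_t|^2-(h+\Phi)(t',X)\Big)dt'
\end{equation}
is continuous up to the boundary, and satisfies $\nabla\phi=\bu$ and $\pa_t\phi+\frac12|\bu|^2+h+\Phi=0$ in $B(t)$. Along any $C^1$ path $Z(t)\in B(t)$, therefore,
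\begin{equation}\label{E:HJ}
\frac d{dt}\phi(t,Z)\le\tfrac12|Z'|^2-\Phi(t,Z).
\end{equation}

Suppose that $\pa B(t)$ meets $\{|x|\le r\}$ for the first time at $t_1\in(0,T_0]$, in the point $x_1=X(t_1,y)$ with $y\in\pa B(0)$. Along this particle $h=0$ and $\Phi<0$, so~\eqref{E:PHI} gives
\[
\phi(t_1,x_1)\ge\phi_0(y)+\frac{|x_1-y|^2}{2T_0}.
\]
For $|z|<r$ consider the path
\[
Z(t)=x_1+\theta(t)(z-x_1),\qquad \theta(t)=\Big(\frac{t_1-t}{T_0}\Big)^{2/3}.
\]
For $0\le t<t_1$ it lies in $\{|x|\le r\}\subset B(t)$. We have $\int_0^{t_1}\frac12|Z'|^2dt\le3r^2/T_0$. The mean over $z$ of $-\int_0^{t_1}\Phi(t,Z)\,dt$ is at most $\frac{3M}{2r}\int_0^{t_1}\theta^{-1}dt\le5MT_0/r$. Integrating~\eqref{E:HJ} and averaging in $z$, we obtain
\[
\frac{|x_1-y|^2}{2T_0}\le\Lambda\big(|x_1-y|+2r\big)+\frac{3r^2}{T_0}+\frac{5MT_0}r .
\]
Since $|x_1-y|\ge R_*-r$, this is impossible if $R_*$ is large enough.
\end{proof}

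\begin{proof}[Proof of Theorem~\ref{T:SHAPE}]
Now $n<1$ in~\eqref{E:HLS}, so conservation of energy gives $K+U+W\le C_0=C_0(M,E,\gamma)$. Let $S$ be a measurable set of labels. By H\"older's inequality, the bound $\|\Phi\|_{L^6}\lesssim\|\rho\|_{L^{6/5}}$, and interpolation,
\begin{equation}\label{E:SMALLSET}
\int_S|\Phi(t,X)|\,dm\le\|\Phi\|_{L^6}\|\rho\,\mathbf 1_{X(t,S)}\|_{L^{6/5}}\le C_4\,m(S)^b,\qquad b=\frac{5\gamma-6}{6\gamma-6}>0,
\end{equation}
with $C_4=C_4(M,E,\gamma)$.

Given $\ell$ and a compact interval $J$, let $S$ be the set of particles which come within distance $\ell$ of the vacuum during $J$. For all other particles~\eqref{E:INDEX0} holds, with $\Omega=0$. On $S$ we use $h\ge0$ and~\eqref{E:SMALLSET}. Let $\zeta$ be the first Dirichlet eigenfunction of $J$, normalised by $\int_J\zeta^2dt=1$. Integration against $dm$ yields
\begin{equation}\label{E:GENERAL}
\int_J\zeta^2(2W-\gamma U)\,dt\le\frac{12\pi^2M\ell^2}{|J|^2}+\frac{9M^2}\ell+C_4\,m(S)^b .
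\end{equation}

1. Define $L$ and $\tau$ by~\eqref{E:LTAU} with $\kappa=1$ and $\beta=|E|$, and suppose that $T>T_0:=12\tau$. Take $\ell=L$ and $J=[0,T_0]$. The left-hand side of~\eqref{E:GENERAL} is at least $2|E|$. The first two terms on the right add up to $(\frac{\pi^2}{12}+\frac12)|E|<\frac32|E|$. Hence
\[
m(S)\ge m_0:=\big(|E|/(2C_4)\big)^{1/b}.
\]
On the other hand, $\int\sup_J|X|^2dm\le4\Lambda+4T_0^2C_0$. So we can fix $r=r(M,E,\gamma,\Lambda)>L$ such that the particles with $\sup_J|X|\ge r-L$ have mass less than $m_0$. Choose $R_*$ by Lemma~\ref{L:INTRUSION}. Then the vacuum stays outside $\{|x|\le r\}$, and every particle of $S$ satisfies $\sup_J|X|\ge r-L$. This gives $m(S)<m_0$, a contradiction.

2. By~\eqref{E:ALG} and~\eqref{E:EUP}, which holds for every solution with $\gamma\ge\frac43$, we have $2W-\gamma U\ge(2-\gamma)U-2\tilde E(1)/t$. For large $t$ this is at least $c_0:=\frac12(2-\gamma)\inf U$. Choose first $\ell$ and then $T_0=|J|$ so large that the first two terms on the right of~\eqref{E:GENERAL} add up to at most $c_0/2$. Then $m(S)\ge(c_0/(2C_4))^{1/b}$ for $J=[t,t+T_0]$ and all large $t$.
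\end{proof}

\appendix

\section{Conservation laws for classical solutions}\label{S:APP}

\begin{proof}[Proof of Lemma~\ref{L:ID}]
On compact time intervals $\rho$ is bounded in $L^1\cap L^\infty$. Hence $U$ and $W$ are finite, and $\Phi$ and $\nabla\Phi$ are bounded and continuous. The acceleration $X_{tt}=-\nabla(h+\Phi)(t,X)$ is bounded. So $K$ is finite and $C^1$, and $I$ is finite and $C^2$ if $I(0)<\infty$.

In the Lagrangian variables $U=\frac1\gamma\int h(t,X)\,dm$ and $W=\frac12\iint|X-X'|^{-1}dm\,dm'$. As $\bu$ is Lipschitz, we may differentiate under the integral sign and find
\[
U'=-\int p\dv\bu\,dx,\qquad W'=-\int\rho\bu\cdot\nabla\Phi\,dx .
\]
The field $p\bu$, extended by zero, is locally Lipschitz. Both it and its divergence are integrable, so the divergence has integral zero. The same holds for $px$ if $I(0)<\infty$. Using $\rho\nabla h=\nabla p$ and $\int\rho\,x\cdot\nabla\Phi\,dx=W$, we obtain
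\[
K'=-U'+W',\qquad I''=2K+3(\gamma-1)U-W .
\]
This proves the conservation of energy and the identity in~\eqref{E:VIRIAL}. The inequality in~\eqref{E:VIRIAL} is the Cauchy-Schwarz inequality for $I'=\int\rho\,x\cdot\bu\,dx$.

Finally $K_H=K-I'/s+I/s^2$, which is~\eqref{E:IS}. Thus $sE_H=sE-I'+I/s$, and
\[
(sE_H)'=E-I''+K-K_H=(4-3\gamma)U-K_H .\qedhere
\]
\end{proof}

\noindent{\bf Potential flow.} The map $X(t,\cdot)$ is a $C^1$ diffeomorphism of $B(0)$ onto $B(t)$. Equation~\eqref{E:MOM} gives Weber's formula
\[
\pa_t\big((D_yX)^\top X_t\big)=\nabla_y\Big(\tfrac12|X_t|^2-(h+\Phi)(t,X)\Big).
\]
If $\bu(0)=\nabla\phi_0$ on an open set, it follows that the function defined by~\eqref{E:PHI} satisfies $\nabla\phi=\bu$ on the image of that set. In particular, irrotational data produce irrotational solutions. Differentiating~\eqref{E:PHI} in time gives Bernoulli's equation $\pa_t\phi+\frac12|\bu|^2+h+\Phi=0$.

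\end{document}
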